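\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Lc}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\oc}{\overline c}
\newcommand{\uc}{\underline c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Uniqueness without perimeter estimates]{Uniqueness for Nonlocal Hamilton-Jacobi Equations without Perimeter Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider expanding fronts driven by a nonlocal, non-monotone velocity. We give a short proof of the uniqueness theorems of Barles, Cardaliaguet, Ley and Monteillet for a Fitzhugh-Nagumo system and for dislocation dynamics. Two fronts are compared through the times at which they reach each point. For the Fitzhugh-Nagumo system, an elementary bound on the heat kernel then leads to an Osgood inequality. No lower gradient bound, interior cone property or perimeter estimate is used, and the initial front need not be regular. The same estimates give existence.
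\end{abstract}

\maketitle

\section{Introduction}

This article deals with the uniqueness of solutions to
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
u_t=c[\ind_{\{u\geq0\}}](x,t)\,|Du| & \text{in }\R^N\times(0,T),\\
u(\cdot,0)=u_0 & \text{in }\R^N.
\end{array}
\right.
\end{equation}
This is the level-set equation of a front whose normal velocity depends on the whole region it encloses. That dependence is not monotone, so there is no comparison principle. In our two examples, the velocities $c=c[\chi]$ satisfy

\medskip\noindent{\bf (H1)} $c$ is Borel measurable and there are $C,\uc,\oc>0$ such that, for all $x,y\in\R^N$ and $t\in[0,T]$,
$$
|c(x,t)-c(y,t)|\leq C|x-y|,\qquad \uc\leq c(x,t)\leq\oc .
$$

The first example comes from dislocation dynamics. Global uniqueness for expanding dislocations was obtained in \cite{acm,bl,bclm08} under second order conditions on the velocity. The second is a Fitzhugh-Nagumo system, in which the velocity is determined by a heat equation. Its weak solutions were constructed by Giga, Goto and Ishii \cite{ggi} and by Soravia and Souganidis \cite{ss}.

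Barles, Cardaliaguet, Ley and Monteillet \cite[Theorems 3.1 and 4.1]{bclm} proved uniqueness in both examples with velocities that are only Lipschitz continuous in space; see also the survey \cite{ley09}. They take $u_0$ Lipschitz continuous and equal to $-1$ outside some ball $\bar B(0,R_0)$, as we do throughout. They also assume

\medskip\noindent{\bf (H2)} For some $\eta_0>0$, $-|u_0|-|Du_0|+\eta_0\leq0$ in the viscosity sense.

\medskip\noindent For the Fitzhugh-Nagumo system, they require in addition that $K_0:=\{u_0\geq0\}$ have a $\mathcal C^2$ boundary. We replace these two conditions by

\medskip\noindent{\bf (H2$'$)} $K_0$ is the closure of $\{u_0>0\}$.

\medskip\noindent This follows from {\bf (H2)}. Indeed, at a point of $K_0$ outside that closure, $u_0$ would have a local maximum equal to $0$, and the test function $0$ would give $\eta_0\leq0$.

The Fitzhugh-Nagumo system is the harder case, because the heat kernel is unbounded. In \cite{bclm}, a lower gradient bound from \cite{ley01} places the region between two fronts inside thin spatial neighborhoods of these fronts. The kernel is integrated over the neighborhoods by the coarea formula, which calls for perimeter bounds that are uniform in time. These are deduced by a covering argument from an interior cone property, itself proved with Pontryagin's maximum principle. We know of no other proof of the theorem. The later short time results of Barles, Ley and Mitake \cite{blm}, which allow curvature terms, also use lower gradient bounds and interior cones.

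Our approach is to measure the region between two fronts in the time direction. An expanding front crosses each point at most once. If the crossing times of two fronts differ by at most $\delta$, then each point spends a time at most $\delta$ between them, whatever their shapes. The integral of the heat kernel over \emph{any} set with this property is $O(\delta\log(1/\delta))$ (Lemma~\ref{kernel}). This loses a logarithm with respect to the linear estimate of \cite[Lemma 4.4]{bclm}, but it is enough for Osgood's uniqueness criterion \cite{osgood}. The cone and perimeter theorems of \cite{bclm} are therefore not needed, and we do not reprove them. About the eikonal equation we use only its classical well-posedness and its optimal control formula.

Several ingredients are borrowed. The minimal time function and its Lipschitz bound appear in \cite[proof of Theorem 5.9]{bclm}, as a step towards the cone property. That expanding fronts do not fatten is well known \cite{bss,ley01}, and our argument for this is the one of Cardaliaguet, Ley and Monteillet \cite[Lemma 2.3]{clm}. Schauder's theorem is used for existence in \cite{bclm08}. Absorbing the logarithmic loss of a borderline kernel by an Osgood argument is familiar from Yudovich's theory of the Euler equations \cite{yudovich}. What we add is the use of the minimal time as the unknown in the uniqueness proof, together with Lemma~\ref{kernel}.

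Section~\ref{sec:weak} rewrites \eqref{eq} as a fixed point problem for the minimal time function. Sections~\ref{sec:disloc} and \ref{sec:fn}, which are independent of each other, treat the two examples. Section~\ref{sec:eik} proves the facts about the eikonal equation that they use.

\medskip\noindent\textbf{Notation.} We write $a\wedge b=\min\{a,b\}$, $|\cdot|_\infty$ for the supremum norm and $\Lc^N$ for the Lebesgue measure. We set $B=\bar B(0,R_0+\oc T)$.

\section{Weak solutions and minimal time functions}\label{sec:weak}

The notion of solution is the one of \cite{bclm08,bclm}. For $L^1$-viscosity solutions, see \cite[Appendix]{bclm08}. They are the usual viscosity solutions when the velocity is continuous.

\begin{definition}\label{def}
A continuous function $u:\R^N\times[0,T]\to\R$ is a weak solution of \eqref{eq} if, for some measurable $\chi$ with
$$
\ind_{\{u>0\}}\leq\chi\leq\ind_{\{u\geq0\}}\quad\text{a.e. in }\R^N\times[0,T],
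$$
it is an $L^1$-viscosity solution of
\begin{equation}\label{eik}
u_t=c(x,t)|Du|\ \text{ in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
with $c=c[\chi]$. It is called classical if moreover $\ind_{\{u>0\}}=\ind_{\{u\geq0\}}$ a.e.
\end{definition}

Let $c$ satisfy {\bf (H1)} and let $u$ solve \eqref{eik}. The \emph{minimal time function} of $c$ is
$$
\theta(x)=\min\{t\in[0,T]:\ u(x,t)\geq0\},
$$
with $\theta(x)=T$ if there is no such $t$. Let $X$ be the set of $(1/\uc)$-Lipschitz functions from $\R^N$ to $[0,T]$ that are equal to $T$ outside $B$. It is convex and, by Ascoli's theorem, compact for $|\cdot|_\infty$. The following lemma is proved in Section~\ref{sec:eik}.

\begin{lemma}\label{time}
Assume {\bf (H2$'$)}. Let $c,\tilde c$ satisfy {\bf (H1)} with the same constants, let $\theta,\tilde\theta$ be their minimal time functions, and set $\kappa=e^{CT}/\uc$. Then:
\begin{itemize}
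\item[(i)] $\theta\in X$;
\item[(ii)] $u(x,t)<0$ if $0\leq t<\theta(x)$, and $u(x,t)>0$ if $\theta(x)<t\leq T$;
\item[(iii)] for every $x\in\R^N$,
$$
|\theta(x)-\tilde\theta(x)|\leq\kappa\int_0^{\theta(x)\wedge\tilde\theta(x)}|(c-\tilde c)(\cdot,s)|_\infty\,ds .
$$
\end{itemize}
\end{lemma}

For $\theta\in X$, set $\chi_\theta(x,t)=\ind_{\{\theta(x)<t\}}$. For all $\theta_1,\theta_2\in X$, $y\in\R^N$ and $t\in[0,T]$,
\begin{equation}\label{slice}
\int_0^t|\chi_{\theta_1}-\chi_{\theta_2}|(y,s)\,ds=|\theta_1(y)\wedge t-\theta_2(y)\wedge t| .
\end{equation}

In each example we will check that $c[\chi]$ satisfies {\bf (H1)}, with fixed constants, whenever $\chi=\chi_\theta$ or $\chi$ comes from a weak solution. We can then define
$$
\Phi:X\to X,\qquad \Phi(\theta)=\text{the minimal time function of }c[\chi_\theta].
$$

Let $u$ be a weak solution, with associated $\chi$, and let $\theta$ be the minimal time function of $c[\chi]$. By Lemma~\ref{time}(ii), $\ind_{\{u>0\}}=\chi_\theta=\ind_{\{u\geq0\}}$ outside the graph of $\theta$, which is negligible. Hence $u$ is classical, $\chi=\chi_\theta$ a.e., and $\Phi(\theta)=\theta$. In particular $\theta$ determines $\chi$ and $u$. Conversely, if $\Phi(\theta)=\theta$, the same identities show that the solution of \eqref{eik} with $c=c[\chi_\theta]$ is a weak solution.

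\emph{It therefore suffices to show that $\Phi$ has exactly one fixed point.} By Schauder's theorem, there is at least one as soon as $\Phi$ is continuous.

\section{Model problem 1: dislocation dynamics}\label{sec:disloc}

Here the velocity is
$$
c[\chi](x,t)=\int_{\R^N}c_0(x-y,t)\chi(y,t)\,dy+c_1(x,t),
$$
under the same assumption as in \cite{bclm}:

\medskip\noindent{\bf (H3)} $c_0$ and $c_1$ are continuous on $\R^N\times[0,T]$ and Lipschitz continuous in $x$, uniformly in $t$. Moreover $c_0\in\mathcal C^0([0,T];L^1(\R^N))$, $|c_0|\leq\oc$, and
$$
0<\uc\leq c_1(x,t)-|c_0(\cdot,t)|_{L^1}\leq c_1(x,t)+|c_0(\cdot,t)|_{L^1}\leq\oc .
$$

\begin{theorem}\label{thm:disloc}
Under {\bf (H2$'$)} and {\bf (H3)}, problem \eqref{eq} has exactly one weak solution. It is classical and Lipschitz continuous, and it is a viscosity solution in the usual sense.
\end{theorem}

\begin{proof}
\emph{1. The velocity.} For $0\leq\chi\leq1$ we have $\uc\leq c[\chi]\leq\oc$. A weak solution is thus a subsolution of $u_t=\oc|Du|$, so that $u(x,t)\leq\max_{\bar B(x,\oc t)}u_0$ by comparison. Its function $\chi$ therefore vanishes for $x\notin B$, and so does every $\chi_\theta$. For such $\chi$, the velocity $c[\chi]$ satisfies {\bf (H1)} with $C=|Dc_0|_\infty\Lc^N(B)+|Dc_1|_\infty$.

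\smallskip\noindent\emph{2. Existence.} For $\theta_1,\theta_2\in X$, set $w=|\theta_1-\theta_2|$ and $m=\theta_1\wedge\theta_2$. Note that $w=0$ outside $B$. From $|c_0|\leq\oc$, Fubini's theorem and \eqref{slice},
\begin{equation}\label{dis1}
\int_0^t|(c[\chi_{\theta_1}]-c[\chi_{\theta_2}])(\cdot,s)|_\infty\,ds\leq\oc\int_{\{m<t\}}w(y)\,dy .
\end{equation}
Lemma~\ref{time}(iii) gives $|\Phi(\theta_1)-\Phi(\theta_2)|_\infty\leq\kappa\oc\,\Lc^N(B)|w|_\infty$. So $\Phi$ is continuous and has a fixed point.

\smallskip\noindent\emph{3. Uniqueness.} If $\theta_1,\theta_2$ are fixed points, Lemma~\ref{time}(iii) and \eqref{dis1} give
\begin{equation}\label{dis2}
w(x)\leq\kappa\oc\int_{\{m<m(x)\}}w(y)\,dy\qquad\text{for all }x\in\R^N .
\end{equation}
Suppose that $w\not\equiv0$, and let $\tau=\inf\{m(x):w(x)>0\}$. Then $w$ vanishes on $\{m<\tau\}$, hence on $\{m\leq\tau\}$ by \eqref{dis2}. For $\e>0$, let $A_\e=B\cap\{\tau<m<\tau+\e\}$. By the definition of $\tau$ and \eqref{dis2},
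$$
0<\sup_{A_\e}w\leq\kappa\oc\,\Lc^N(A_\e)\sup_{A_\e}w .
$$
This is impossible for small $\e$, since the bounded sets $A_\e$ decrease to the empty set.

\smallskip\noindent\emph{4. Regularity.} The solution is Lipschitz continuous by Theorem~\ref{control}. By Remark~\ref{null} and {\bf (H3)}, the velocity $c[\ind_{\{u\geq0\}}]$ is continuous, so the equation holds in the usual viscosity sense.
\end{proof}

\section{Model problem 2: the Fitzhugh-Nagumo system}\label{sec:fn}

We turn to the system
\begin{equation}\label{system}
\begin{cases}
u_t=\alpha(v)|Du| & \text{in }\R^N\times(0,T),\\
v_t-\Delta v=g^+(v)\ind_{\{u\geq0\}}+g^-(v)(1-\ind_{\{u\geq0\}}) & \text{in }\R^N\times(0,T),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0 & \text{in }\R^N,
\end{cases}
\end{equation}
under the following assumptions, which are implied by those of \cite{bclm}.

\medskip\noindent{\bf (H4)} $v_0$, $g^+$ and $g^-$ are bounded and Lipschitz continuous.

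\medskip\noindent{\bf (H5)} $\alpha$ is Lipschitz continuous and $0<\uc\leq\alpha\leq\oc$.

\medskip Write $f(v,\chi)=g^+(v)\chi+g^-(v)(1-\chi)$. For measurable $\chi$ with values in $[0,1]$, let $v[\chi]$ be the bounded solution of
\begin{equation}\label{heat}
v_t-\Delta v=f(v,\chi),\qquad v(\cdot,0)=v_0 .
\end{equation}
Then \eqref{system} is \eqref{eq} with $c[\chi]=\alpha(v[\chi])$. A weak solution of \eqref{system} is a pair $(u,v[\chi])$ with $u$ and $\chi$ as in Definition~\ref{def}.

\begin{theorem}\label{thm:fn}
Under {\bf (H2$'$)}, {\bf (H4)} and {\bf (H5)}, system \eqref{system} has exactly one weak solution, and this solution is classical.
\end{theorem}

\subsection{Estimates for the heat equation}\label{sec:heat}

Let $M>0$ be a bound for $|g^\pm|$ and for the Lipschitz constants of $g^\pm$ and $\alpha$. For $\chi,\chi_1,\chi_2\in[0,1]$, we have $|f(v,\chi)|\leq M$ and
\begin{equation}\label{flip}
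|f(v_1,\chi_1)-f(v_2,\chi_2)|\leq M|v_1-v_2|+2M|\chi_1-\chi_2| .
\end{equation}
Let $G(y,s)=(4\pi s)^{-N/2}e^{-|y|^2/(4s)}$. As in \cite{bclm}, \eqref{heat} is solved through Duhamel's formula
\begin{equation}\label{duhamel}
v(x,t)=(G(\cdot,t)*v_0)(x)+\int_0^t\!\int_{\R^N}G(x-y,t-s)f(v,\chi)(y,s)\,dy\,ds,
\end{equation}
which has a unique bounded continuous solution by Picard iteration. Since $|DG(\cdot,s)|_{L^1}\leq\sqrt{N/(2s)}$, this solution satisfies $|Dv|_\infty\leq|Dv_0|_\infty+M\sqrt{2NT}$. Hence $c[\chi]$ is continuous and satisfies {\bf (H1)} with constants independent of $\chi$.

The next lemma takes the place of all the geometric estimates. Set
$$
\omega(r)=r\Big(1+\log\frac Tr\Big)\ \text{ for }0<r\leq T,\qquad\omega(0)=0 .
$$
This function is continuous, increasing and concave on $[0,T]$.

\begin{lemma}\label{kernel}
Let $\delta\in[0,T]$. Let $E\subset\R^N\times(0,T]$ be a Borel set such that $\Lc^1(\{s:(y,s)\in E\})\leq\delta$ for every $y\in\R^N$. Then
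$$
\iint_E G(y,s)\,dy\,ds\leq(N+1)\,\omega(\delta).
$$
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:fn}}

For $\theta_1,\theta_2\in X$, set $v_i=v[\chi_{\theta_i}]$ and
$$
\delta(t)=|\theta_1\wedge t-\theta_2\wedge t|_\infty .
$$
The function $\delta$ is nondecreasing, and $0\leq\delta(t)\leq t$.

\medskip\noindent\emph{1. From the fronts to the velocities.} Fix $(x,t)$. By \eqref{slice}, Lemma~\ref{kernel} applies with $\delta=\delta(t)$ to the set of $(y,s)\in\R^N\times(0,t]$ such that $\chi_{\theta_1}$ and $\chi_{\theta_2}$ differ at $(x-y,t-s)$. So \eqref{duhamel} and \eqref{flip} give
$$
|(v_1-v_2)(\cdot,t)|_\infty\leq M\int_0^t|(v_1-v_2)(\cdot,s)|_\infty\,ds+2M(N+1)\,\omega(\delta(t)).
$$
The last term is nondecreasing in $t$. By Gronwall's lemma,
\begin{equation}\label{v}
|(v_1-v_2)(\cdot,t)|_\infty\leq2M(N+1)e^{MT}\omega(\delta(t)).
\end{equation}

\noindent\emph{2. From the velocities to the fronts.} With $L=2\kappa M^2(N+1)e^{MT}$, we have
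\begin{equation}\label{main}
|\Phi(\theta_1)\wedge t-\Phi(\theta_2)\wedge t|_\infty\leq L\int_0^t\omega(\delta(s))\,ds\qquad\text{for }t\in[0,T].
\end{equation}
Indeed, the difference on the left vanishes at points where $\Phi(\theta_1)\wedge\Phi(\theta_2)\geq t$. At the other points we use Lemma~\ref{time}(iii), the bound $|\alpha(v_1)-\alpha(v_2)|\leq M|v_1-v_2|$ and \eqref{v}.

\medskip\noindent\emph{3. Existence.} For $t=T$, \eqref{main} gives $|\Phi(\theta_1)-\Phi(\theta_2)|_\infty\leq LT\omega(|\theta_1-\theta_2|_\infty)$. So $\Phi$ is continuous and has a fixed point.

\medskip\noindent\emph{4. Uniqueness.} If $\theta_1,\theta_2$ are fixed points, \eqref{main} is the Osgood inequality
$$
\delta(t)\leq L\int_0^t\omega(\delta(s))\,ds,
$$
which forces $\delta\equiv0$. We recall why. By concavity, $\omega(r)\leq\e+r\log(T/\e)$ for every $\e\in(0,T)$. Suppose that $\delta=0$ on $[0,t_0]$, as is the case for $t_0=0$. Gronwall's lemma gives
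$$
\delta(t)\leq LT\e\,(T/\e)^{L(t-t_0)}\qquad\text{for }t\in[t_0,T].
$$
Letting $\e\to0$, we get $\delta=0$ up to time $(t_0+\frac1{2L})\wedge T$. After finitely many steps $\delta(T)=0$, that is, $\theta_1=\theta_2$. \qed

\subsection{Proof of Lemma~\ref{kernel}}

If $\delta=0$, then $E$ is negligible, so let $\delta>0$. Since $\int G(y,s)\,dy=1$, the part of $E$ where $s\leq\delta$ contributes at most $\delta$. Next,
$$
\partial_sG=\Big(\frac{|y|^2}{4s^2}-\frac N{2s}\Big)G\geq-\frac N{2s}\,G .
$$
Integrating from $s$ to $T$, we obtain, for $\delta\leq s\leq T$,
$$
G(y,s)\leq H(y):=G(y,T)+\frac N2\int_\delta^TG(y,\sigma)\,\frac{d\sigma}\sigma .
$$
As $H$ does not depend on $s$, the rest of $E$ contributes at most
$$
\delta\int_{\R^N}H(y)\,dy=\delta\Big(1+\frac N2\log\frac T\delta\Big).
$$
The two contributions add up to at most $(N+1)\omega(\delta)$. \qed

\section{Eikonal equation and minimal time function}\label{sec:eik}

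\subsection{The control formula}

A \emph{$c$-path} is an absolutely continuous curve $\gamma$ in $\R^N$ such that $|\gamma'(s)|\leq c(\gamma(s),s)$ for a.e.\ $s$. The following result is classical. See \cite{ishii,nunziante} and \cite[Appendix]{bclm08} for well-posedness with measurable time dependence, and \cite[Proposition 2.2]{clm} for the formula in that setting.

\begin{theorem}\label{control}
Let $c$ satisfy {\bf (H1)} and let $u_0$ be bounded and Lipschitz continuous. Then \eqref{eik} satisfies the comparison principle and has a unique continuous $L^1$-viscosity solution. This solution is Lipschitz continuous, and
\begin{equation}\label{formula}
u(x,t)=\max\{u_0(\gamma(0)):\ \gamma\text{ is a $c$-path on }[0,t],\ \gamma(t)=x\}.
\end{equation}
\end{theorem}

\subsection{Proof of Lemma~\ref{time}}

The three assertions come from one construction: copy the control of a given path, then correct the endpoint along a segment. Let $\tilde u$ be the solution of \eqref{eik} with velocity $\tilde c$.

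\medskip\noindent\emph{1. The construction.} Let $x$ be such that $s:=\theta(x)<T$. By \eqref{formula}, there is a $c$-path $\gamma$ with $\gamma(0)\in K_0$ and $\gamma(s)=x$. We claim that, for all $x',y\in\R^N$, we have $\tilde u(x',t)\geq u_0(y)$ whenever
\begin{equation}\label{catch}
s+\frac{|x'-x|}{\uc}+\kappa|y-\gamma(0)|+\kappa\int_0^s|(c-\tilde c)(\cdot,\sigma)|_\infty\,d\sigma\ \leq\ t\ \leq\ T .
\end{equation}
Write $\gamma'(\sigma)=c(\gamma(\sigma),\sigma)a(\sigma)$ with $|a|\leq1$. Let $\tilde\gamma$ solve $\tilde\gamma'(\sigma)=\tilde c(\tilde\gamma(\sigma),\sigma)a(\sigma)$ on $[0,s]$, with $\tilde\gamma(0)=y$. By Gronwall's lemma,
$$
|\tilde\gamma(s)-x|\leq e^{CT}\Big(|y-\gamma(0)|+\int_0^s|(c-\tilde c)(\cdot,\sigma)|_\infty\,d\sigma\Big).
$$
So \eqref{catch} gives $|\tilde\gamma(s)-x'|\leq\uc(t-s)$. Extend $\tilde\gamma$ to $[s,t]$ by moving at constant speed along the segment from $\tilde\gamma(s)$ to $x'$. Since $\tilde c\geq\uc$, the result is a $\tilde c$-path, and the claim follows from \eqref{formula}.

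\medskip\noindent\emph{2. Proof of (i).} Taking $\tilde c=c$ and $y=\gamma(0)$ gives $\theta(x')\leq\theta(x)+|x'-x|/\uc$ when the right-hand side is less than $T$. Otherwise this inequality is trivial. Outside $B$, \eqref{formula} gives $u=-1$, so $\theta=T$.

\medskip\noindent\emph{3. Proof of (ii).} The first assertion is the definition of $\theta$. If $\theta(x)<t\leq T$, take $\tilde c=c$ and $x'=x$. By {\bf (H2$'$)}, there is a point $y$ with $u_0(y)>0$ so close to $\gamma(0)$ that \eqref{catch} holds. Hence $u(x,t)>0$.

\medskip\noindent\emph{4. Proof of (iii).} By symmetry we may assume that $\theta(x)<\tilde\theta(x)$. Taking $x'=x$ and $y=\gamma(0)$ gives
$$
\tilde\theta(x)\leq\theta(x)+\kappa\int_0^{\theta(x)}|(c-\tilde c)(\cdot,\sigma)|_\infty\,d\sigma ,
$$
which is again trivial if the right-hand side exceeds $T$. \qed

\begin{remark}\label{null}
The following fact is needed only for the last assertion of Theorem~\ref{thm:disloc}: the map $t\mapsto\ind_{\{u(\cdot,t)\geq0\}}$ is continuous from $[0,T]$ to $L^1(\R^N)$.

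Let $t>0$ and $u(x,t)=0$, and let $\gamma$ be optimal in \eqref{formula}. For $0<h<t$ we have $\theta(\gamma(t-h))\leq t-h$. By Lemma~\ref{time}(i) and (ii), $u(\cdot,t)>0$ on the open ball $B(\gamma(t-h),\uc h)$, which lies in $B(x,2\oc h)$. Thus $\{u(\cdot,t)=0\}$ has no point of Lebesgue density one, so it is negligible. Continuity at $t$ follows by dominated convergence. At $t=0$, dominated convergence applies because $u$ is continuous and $u\geq u_0$.
\end{remark}

\end{document}
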